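\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}_1(\mathbb{C})}

\title[Sharp convergence conditions for Berry's superoscillations]{Berry's superoscillating integrals \\ and sharp conditions for their convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.V. Berry obtained superoscillations by integrating plane waves $g(u)e^{ik(u)z}$ against a Gaussian of width $\delta$ centred at a complex point $ia$. Behrndt, Colombo, Schlosser and Struppa gave sufficient conditions for the convergence of these integrals in the space $\A$ as $\delta\to0^+$. We prove a converse and find the optimal assumptions. The holomorphic continuation of $g$ and $k$ determines a critical height $a_*$, such that the integrals converge for $a<a_*$ and diverge exponentially for $a>a_*$. For every $a$, including $a_*$, we give necessary and sufficient conditions for the convergence of their Riesz means and for convergence in quadratic mean. For the ordinary limit at the critical height, a modulus of continuity $\omega$ of $g$ and $k$ is sufficient if and only if $\omega(t)=o(\sqrt t)$.
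\end{abstract}

\maketitle

\noindent AMS Classification 30E20, 30D15, 40G05, 44A15.

\noindent Keywords: Superoscillations, holomorphic extension, Laplace transform, Riesz means.

\section{Introduction}

A bandlimited function can oscillate, on an arbitrarily long interval, faster than each of its Fourier components. This effect is closely tied to the weak values of quantum mechanics \cite{AAV88}, and its mathematical theory is surveyed in \cite{ACSST17}. One of the first systematic constructions is due to M.V. Berry \cite{B94}. With the amplitude $g$ that was added in \cite{BCSS23}, it reads
\begin{equation}\label{Eq_F}
F_\delta(z)=\frac{1}{\delta\sqrt{2\pi}}\int_\R g(u)e^{ik(u)z}e^{-\frac{(u-ia)^2}{2\delta^2}}du,\qquad z\in\C,\ \delta>0.
\end{equation}
Throughout the paper $a>0$, and $g,k:\R\to\C$ are measurable functions with
\begin{equation}\label{Eq_Standing}
K_0:=\sup_{u\in\R}|k(u)|<\infty\quad\text{and}\quad\sup_{u\in\R}|g(u)|e^{-B_0|u|}<\infty\quad\text{for some }B_0\geq0.
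\end{equation}
Formally the Gaussian concentrates at $ia$, so one expects the limit $g(ia)e^{ik(ia)z}$ as $\delta\to0^+$. The frequency $k(ia)$ may lie far outside the range of $k$ on the real line. We work with the following two definitions from \cite{BCSS23}.

\begin{defi}
For an entire function $F$ and $B\geq0$ let $\|F\|_B:=\sup_{z\in\C}|F(z)|e^{-B|z|}$. The space $\A$ consists of the entire functions for which one of these norms is finite. We write $F_\delta\to F$ in $\A$ if $\|F_\delta-F\|_B\to0$ for some $B\geq0$.
\end{defi}

\begin{defi}\label{defi_SO}
Functions $F_\delta(z)=\int_{-k_0}^{k_0}e^{ikz}d\mu_\delta(k)$, with complex Borel measures $\mu_\delta$, are \emph{superoscillating} with maximal frequency $k_0>0$ if $F_\delta(z)\to e^{i\kappa z}$ in $\A$ for some $\kappa\in\R\setminus[-k_0,k_0]$.
\end{defi}

J. Behrndt, F. Colombo, P. Schlosser and D.C. Struppa \cite[Theorem 2.1]{BCSS23} proved that $F_\delta(z)\to g(ia)e^{ik(ia)z}$ in $\A$ under the following assumptions. For some $b\geq a$, the functions $g$ and $k$ are holomorphic in the triangle with corners $ia$ and $\pm b$ and continuous on its closure, and if $b=a$, then $g'$ and $k'$ are bounded. Their result on prescribed frequencies has since been freed of its separation condition \cite{CSSY23}, but we know of no improvement of the theorem on \eqref{Eq_F}.

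\medskip

The closest related results concern the heat equation, because $F_\delta(z)$ is the solution with initial value $ge^{ikz}$, evaluated at time $\delta^2/2$ and at the complex point $ia$. A. Strohmaier and A. Waters \cite{SW22} showed that initial values which are holomorphic in a square are attained uniformly on its compact subsets. S. Ervedoza and A. Tendani-Soler \cite{ET25} proved estimates up to the boundary in every rhombus flatter than the square. Both results correspond to the case $b>a$. They leave open whether holomorphy is needed for convergence at the single point $ia$, and what happens for $b=a$.

\medskip

These are the questions of the present paper. In Section~\ref{sec_Height} we assume only \eqref{Eq_Standing} and reconstruct the holomorphic extensions of $g$ and $k$ from the family $F_\delta$. This gives Theorem~\ref{thm_Height}, which decides the convergence of \eqref{Eq_F} for all $a$ except one critical value. Theorem~\ref{thm_Means} in Section~\ref{sec_Means} has no exceptional value and characterizes the convergence of the Riesz means of $F_\delta$. In Berry's case $g\equiv1$, the arithmetic means converge if and only if $k$ has a bounded holomorphic extension to the triangle with corners $ia,\pm a$, with a limit at $ia$ along the imaginary axis. In Section~\ref{sec_Critical} we prove an error estimate that contains both cases of \cite[Theorem 2.1]{BCSS23}. It replaces the bounded derivatives by a modulus of continuity $o(\sqrt t)$, and Theorem~\ref{thm_Sharp} shows that no weaker modulus suffices. Section~\ref{sec_Quadratic} characterizes convergence in quadratic mean. In particular, continuity alone still produces superoscillating sequences. For the ordinary limit of one individual pair $g,k$ at the critical height we do not obtain a structural criterion that is both necessary and sufficient. Remark~\ref{rem_Wiener} shows that such a criterion cannot be a condition on the modulus of continuity.

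\medskip

Two of the tools have well-known antecedents. Mapping a right angle to a half plane and applying the Laplace transform is familiar from the description of the reachable states of the heat equation \cite{AHS90,HO21}. Characterizing Ces\`aro summability of some order by the boundary behaviour of a holomorphic function goes back to G.H. Hardy and J.E. Littlewood \cite{HL24}, see also \cite{EV12}.

\section{The critical height in the construction of M.V. Berry}\label{sec_Height}

The aim of this section is to show that \eqref{Eq_F} can only converge if $g$ and $k$ are holomorphic in a certain triangle. Let
\[
w(u):=\tfrac12(u-ia)^2,\qquad\Sigma:=\{u\in\C:|\Re u|<a-\Im u\},\qquad\Delta=\Delta_a:=\{u\in\Sigma:\Im u>0\}.
\]
Then $\Re w<0$ in the sector $\Sigma$, and $\Delta$ is the open triangle with corners $ia$ and $\pm a$. We write $f_z:=ge^{ikz}$. For $f\in L^\infty(-a,a)$, with norm $\|f\|_\infty$, we put
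\[
L_f(\lambda):=\int_{-a}^af(u)e^{-\lambda w(u)}du\qquad\text{and}\qquad T_\delta f:=\frac{L_f(\delta^{-2})}{\delta\sqrt{2\pi}}.
\]
By Lemma~\ref{lem_Reduction}, $F_\delta(z)$ and $T_\delta f_z$ differ by at most $C\delta e^{K_0|z|}$. Here and below $C$ denotes constants that do not depend on $\delta$, $z$ or the index $l$. The Cauchy estimates on circles of radius $l/B$ and the exponential series show that, for $B>0$,
\begin{equation}\label{Eq_Moments}
\sup_{l\geq0}\frac{|a_l|}{(eB)^l}\leq\|F\|_B\leq\sup_{l\geq0}\frac{|a_l|}{B^l},\qquad\text{where }F(z)=\sum_{l=0}^\infty a_l\frac{(iz)^l}{l!}.
\end{equation}
For $F(z)=T_\delta f_z$ the coefficients are $a_l=T_\delta(gk^l)$.

\begin{defi}
A function $f\in L^\infty(-a,a)$ \emph{extends to $\Delta$} if there is a holomorphic function on $\Delta$, again called $f$, which is bounded near each point of $(-a,a)$ and satisfies $f(x+iy)\to f(x)$ as $y\to0^+$ for almost every $x\in(-a,a)$.
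\end{defi}

Nothing is required at the two slanted sides of $\Delta$. By the boundary uniqueness theorem for bounded holomorphic functions \cite[Chapter 2]{D70}, an extension whose boundary values vanish on a set of positive measure is zero. In particular, extensions are unique. By dominated convergence, Cauchy's theorem holds for contours that consist of a compact subinterval of $(-a,a)$ and an arc in $\Delta$.

\medskip

The basis of all our converse results is the following inversion formula.

\begin{lem}\label{lem_Inversion}
Let $f\in L^\infty(-a,a)$ satisfy $\int_0^\infty|L_f(\lambda)|e^{-\sigma\lambda}d\lambda<\infty$ for every $\sigma>0$, and define
\[
\Phi_f(v):=\frac{i(v-ia)}{2\pi}\int_0^\infty L_f(\lambda)e^{\lambda w(v)}d\lambda,\quad v\in\Sigma,\qquad\mathcal C_f(v):=\frac1{2\pi i}\int_{-a}^a\frac{f(u)}{u-v}du,\quad v\notin[-a,a].
\]
Then $f$ extends to $\Delta$, and for $v\in\Delta$ one has
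\begin{align}
f(v)&=\Phi_f(v)+\mathcal C_f(v)-\mathcal C_f(2ia-v),\label{Eq_Inversion}\\
|f(v)|&\leq|\Phi_f(v)|+|\Phi_f(\bar v)|+2\|f\|_\infty.\label{Eq_Inversion_bound}
\end{align}
\end{lem}

\begin{proof}
The function $H(v):=\Phi_f(v)-\mathcal C_f(2ia-v)$ is holomorphic in $\Sigma$. If $v=-iy$ with $y>0$, then $\Re w(v)<-a^2/2\leq\Re w(u)$ for all real $u$. Fubini's theorem therefore gives
\[
\Phi_f(v)=\frac{i}{2\pi}\int_{-a}^a\frac{(v-ia)f(u)}{w(u)-w(v)}du=\frac{i}{2\pi}\int_{-a}^a\Big(\frac1{u-v}-\frac1{u-(2ia-v)}\Big)f(u)du,
\]
that is, $H(v)=-\mathcal C_f(v)$. By the identity theorem this holds for all $v\in\Sigma$ with $\Im v<0$.

Now let $v\in\Delta$, so that $\bar v\in\Sigma$. The difference $P(v):=\mathcal C_f(v)-\mathcal C_f(\bar v)$ is the Poisson integral of $f$. Hence the holomorphic function on the right hand side of \eqref{Eq_Inversion} equals
\[
H(v)+\mathcal C_f(v)=P(v)+H(v)-H(\bar v).
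\]
The Poisson integral is bounded by $\|f\|_\infty$ and has vertical limits $f$ almost everywhere, while $H$ is continuous across $(-a,a)$. Thus we have found the extension of $f$. The points $2ia-v$ and $2ia-\bar v$ have imaginary part larger than $a$, so $|\mathcal C_f|\leq\|f\|_\infty/\pi$ at both of them. This gives \eqref{Eq_Inversion_bound}.
\end{proof}

The next lemma separates the frequency from the amplitude.

\begin{lem}\label{lem_Powers}
Let $\int_{-a}^a|g|du>0$. Suppose that for every $l\in\N_0$ the function $gk^l$ has an extension $G_l$ to $\Delta$, and that there is $R>0$ with $\sup_l|G_l(v)|R^{-l}<\infty$ for every $v\in\Delta$. Then $g$ and $k$ extend to $\Delta$, and there $|k|\leq R$ and $G_l=gk^l$.
\end{lem}

\begin{proof}
We have $G_0\not\equiv0$, and uniqueness of extensions gives $G_lG_0^{l-1}=G_1^l$ for $l\geq1$. The meromorphic function $q:=G_1/G_0$ thus satisfies $G_l=G_0q^l$. Letting $l\to\infty$ shows that $|q|\leq R$ outside the zeros of $G_0$, so $q$ is holomorphic and bounded by $R$. By boundary uniqueness $g\neq0$ almost everywhere on $(-a,a)$, and hence $q$ has the boundary values $k$.
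\end{proof}

\begin{thm}\label{thm_Height}
Let $g,k$ satisfy \eqref{Eq_Standing} and $\int_{-r}^r|g|du>0$ for every $r>0$. Define
\[
a_*:=\sup\{r>0:g\text{ and }k\text{ extend to }\Delta_r\}\in[0,\infty],
\]
where $\sup\emptyset=0$.
\begin{enumerate}
\item[(i)] If $a<a_*$, then $\|F_\delta-g(ia)e^{ik(ia)\,\cdot}\|_B=O(\delta)$ as $\delta\to0^+$, for some $B\geq0$.
\item[(ii)] If $a>a_*$, then $\limsup_{\delta\to0^+}\delta^2\log\|F_\delta\|_B>0$ for every $B\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from the contour argument of \cite{BCSS23}. Choose $b\in(a,a_*)$. The functions $g,k$ are bounded in the triangle with corners $ia,\pm b$ and holomorphic near $ia$. Since the Gaussian has integral one,
\[
F_\delta(z)-f_z(ia)=\frac1{\delta\sqrt{2\pi}}\int_\R\big(f_z(u)-f_z(ia)\big)e^{-w(u)/\delta^2}du.
\]
For large $B$ the part $|u|>b$ is at most $C\delta e^{B|z|}$ by \eqref{Eq_Tail}. We replace $[-b,b]$ by the two segments through $ia$. On them $|f_z(u)-f_z(ia)|\leq C|u-ia|e^{B|z|}$ and $\Re w(u)=\frac{b^2-a^2}{2(b^2+a^2)}|u-ia|^2$. So this part is at most $C\delta e^{B|z|}$ as well.

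\medskip

For (ii), assume that the upper limit is at most zero for some $B$. We may increase $B$, so let $B>K_0$. Lemma~\ref{lem_Reduction} and \eqref{Eq_Moments} show that for every $\eta>0$
\[
|L_{gk^l}(\lambda)|\leq C_\eta e^{\eta\lambda}(eB)^l,\qquad l\in\N_0,
\]
first for large $\lambda$ and then, as $|k|\leq K_0$, for all $\lambda>0$. By Lemma~\ref{lem_Inversion} the assumptions of Lemma~\ref{lem_Powers} hold with $R=eB$. Hence $g$ and $k$ extend to $\Delta_a$, which means $a\leq a_*$.
\end{proof}

\begin{exa}
Let $g\equiv1$. Berry's frequency functions $k(u)=(1+u^2/2)^{-1}$ and $k(u)=1/\cosh u$ have $a_*=\sqrt2$ and $a_*=\pi/2$, respectively. For larger $a$ the functions $F_\delta$ diverge, even where the formal value $k(ia)$ is real and lies outside $[-1,1]$. For $a=a_*$ they diverge by Theorem~\ref{thm_Means} below, since $k$ is unbounded in $\Delta$. So the ranges of $a$ obtained for these examples in \cite{BCSS23} are the exact ones.
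\end{exa}

\section{Superoscillating Riesz means}\label{sec_Means}

From now on $a>0$ is arbitrary, the case of interest being $a=a_*$. We assume
\begin{equation}\label{Eq_Nontrivial}
\int_{-a}^a|g(u)|du>0,
\end{equation}
since otherwise $F_\delta\to0$ by Lemma~\ref{lem_Reduction}. As for Fourier series, the convergence problem has a complete answer after averaging. Put $F_\delta^{[0]}:=F_\delta$, and for integers $m\geq1$ and $0<\delta<1$ define the Riesz means
\[
F^{[m]}_\delta(z):=c_m\int_\delta^1(1-s^2)^{m-1}F_{\delta/s}(z)ds,\qquad c_m:=\Big(\int_0^1(1-s^2)^{m-1}ds\Big)^{-1}.
\]
In particular $F_\delta^{[1]}=\delta\int_1^{1/\delta}F_{1/\tau}\,d\tau$ is the arithmetic mean in the variable $1/\delta$. By Lemma~\ref{lem_Reduction}, $F_\delta^{[m]}(z)$ is asymptotically equal to $T^m_\delta f_z$, where
\begin{equation}\label{Eq_Tm}
T^m_\delta f:=\beta_m\delta^{2m-1}L_{f(-w)^{-m}}(\delta^{-2}),\qquad\beta_m:=\frac{\Gamma(m+\frac12)}{\pi\sqrt2}.
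\end{equation}
Note that $T_\delta^0=T_\delta$. Growth near the slanted sides of $\Delta$ will be measured by
\[
\rho(u):=\frac{|w(u)|}{|\Re w(u)|}\geq1,\qquad u\in\Sigma,
\]
which depends only on the argument of $u-ia$.

\begin{thm}\label{thm_Means}
Let $g,k$ satisfy \eqref{Eq_Standing} and \eqref{Eq_Nontrivial}. Then the following are equivalent.
\begin{enumerate}
\item[(i)] For some $m\in\N_0$ the functions $F_\delta^{[m]}$ converge in $\A$ as $\delta\to0^+$.
\item[(ii)] The functions $g,k$ extend to $\Delta$, where $k$ is bounded and $|g|\leq C\rho^N$ for some $C,N\geq0$. Moreover, the limits
\begin{equation}\label{Eq_Limits}
c:=\lim_{r\to0^+}g(ia-ir)\qquad\text{and, if }c\neq0,\qquad\kappa:=\lim_{r\to0^+}k(ia-ir)
\end{equation}
exist.
\end{enumerate}
In this case the limit in {\rm(i)} is $ce^{i\kappa z}$, where $\kappa:=0$ if $c=0$. More precisely, {\rm(i)} implies {\rm(ii)} with $N=m+\frac12$, and {\rm(ii)} implies {\rm(i)} for every integer $m>N+\frac12$.
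\end{thm}

\begin{proof}
Assume (i), say $\|F^{[m]}_\delta-F\|_B\to0$ with $B>K_0$ and $F(z)=\sum_la_l(iz)^l/l!$. Put $R:=eB$ and $h_l:=gk^l(-w)^{-m}$. By \eqref{Eq_Tm},
\[
L_{h_l}(\lambda)=\beta_m^{-1}\lambda^{m-\frac12}A_l(\lambda),\qquad\text{where }A_l(\lambda):=T^m_{1/\sqrt\lambda}(gk^l).
\]
Lemma~\ref{lem_Reduction} and \eqref{Eq_Moments} give $A_l(\lambda)\to a_l$ as $\lambda\to\infty$, and $|A_l(\lambda)|\leq CR^l$ for $\lambda\geq\lambda_0$, with $\lambda_0$ independent of $l$. For $\lambda\leq\lambda_0$ we have $|L_{h_l}(\lambda)|\leq CR^l$. Hence Lemma~\ref{lem_Inversion} applies to $h_l$, and with $\sigma:=-\Re w$ we get
\[
|\Phi_{h_l}(v)|\leq CR^l|v-ia|\,\sigma(v)^{-m-\frac12}
\]
on bounded subsets of $\Sigma$. For $v\in\Delta$ one has $\sigma(\bar v)=\sigma(v)+2a\Im v$. This is at least $a^2$ if $\Im v\geq a/2$, and at least $|w(v)|/\rho(v)\geq a^2/(8\rho(v))$ otherwise. Multiplying \eqref{Eq_Inversion_bound} by $|w(v)|^m$, we see that $gk^l$ has an extension $G_l$ with
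\[
|G_l(v)|\leq CR^l\rho(v)^{m+\frac12},\qquad v\in\Delta.
\]
By Lemma~\ref{lem_Powers}, $g$ and $k$ extend to $\Delta$ with $|k|\leq R$ and $|g|\leq C\rho^{m+1/2}$.

Next we insert $v=ia-ir$ into \eqref{Eq_Inversion} for $h_l$. The difference of the Cauchy integrals is $O(r)$, and so is the contribution of $\lambda\leq\lambda_0$ to $\Phi_{h_l}$. Therefore
\[
G_l(ia-ir)=\frac{(r^2/2)^{m+\frac12}}{\Gamma(m+\frac12)}\int_{\lambda_0}^\infty\lambda^{m-\frac12}A_l(\lambda)e^{-\lambda r^2/2}d\lambda+O(r)\longrightarrow a_l,\qquad r\to0^+.
\]
So $c=a_0$ exists. If $c\neq0$, then $\kappa=a_1/a_0$ exists and $a_l=c\kappa^l$. If $c=0$, then $|G_l|\leq R^l|g|$ gives $a_l=0$ for all $l$. In both cases (ii) holds and $F(z)=ce^{i\kappa z}$.

\medskip

Now assume (ii), let $m>N+\frac12$, and let $K$ be a bound for $|k|$ on $\R\cup\Delta$. The function $D:=|g-c|+|c||k-\kappa|$ satisfies $D\leq C\rho^N$ and
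\begin{equation}\label{Eq_D}
|f_z(u)-ce^{i\kappa z}|\leq D(u)e^{(K+1)|z|}.
\end{equation}
For small $\delta$ the functions $\xi\mapsto g(ia+\delta\xi)$ and $\xi\mapsto ck(ia+\delta\xi)$ are locally uniformly bounded in the sector $\Sigma-ia$, and they converge on its axis. By Vitali's theorem,
\begin{equation}\label{Eq_Vitali}
g(ia+\delta\xi)\to c\quad\text{and}\quad ck(ia+\delta\xi)\to c\kappa\qquad\text{locally uniformly in }\xi\in\Sigma-ia.
\end{equation}
We apply Lemma~\ref{lem_Hyperbola}~(i) to $(f_z-ce^{i\kappa z})(-w)^{-m}$ and move the path of integration to the hyperbola $u_\delta(t)=ia+\delta(t-i\sqrt{1+t^2})$, $|t|\leq t_\delta$. With \eqref{Eq_Hyperbola} and \eqref{Eq_D} this gives
\[
\big|T^m_\delta(f_z-ce^{i\kappa z})\big|e^{-(K+1)|z|}\leq C\delta+C\int_{-t_\delta}^{t_\delta}\frac{D(u_\delta(t))}{(1+2t^2)^m}dt.
\]
The integrand tends to zero pointwise by \eqref{Eq_Vitali}, and it is bounded by the integrable function $C(1+2t^2)^{N-m}$. So the right hand side tends to zero, and Lemma~\ref{lem_Reduction} yields $F_\delta^{[m]}(z)\to ce^{i\kappa z}$ in $\A$.
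\end{proof}

The case $m=0$ shows that (ii) is necessary for the convergence of $F_\delta$ itself, and that no limit other than $ce^{i\kappa z}$ can occur. For Berry's original integrals the criterion is particularly simple.

\begin{cor}
Let $g\equiv1$ and let $k:\R\to[-k_0,k_0]$ be measurable. The arithmetic means $F_\delta^{[1]}$ are superoscillating with maximal frequency $k_0$ if and only if $k$ has a bounded extension to $\Delta$ and $\lim_{r\to0^+}k(ia-ir)$ exists and belongs to $\R\setminus[-k_0,k_0]$.
\end{cor}

\begin{proof}
By Fubini's theorem $F_\delta^{[1]}(z)=\int_\R e^{ik(u)z}p_\delta(u)du$ with some $p_\delta\in L^1(\R)$. The image of $p_\delta(u)du$ under $k$ is a measure as required in Definition~\ref{defi_SO}. The statement on convergence is Theorem~\ref{thm_Means} with $N=0$ and $m=1$.
\end{proof}

\section{Convergence at the critical height}\label{sec_Critical}

We return to the ordinary limit. Let $0<\delta\leq\delta_0:=\frac12\min\{a,1\}$, and let $\gamma_\delta$ be the arc of the hyperbola $\Re(u-ia)^2=-\delta^2$ in $\Delta$. Its vertex is $v_\delta:=i(a-\delta)$. The error is controlled by a weighted variation along this arc,
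\[
V(\delta):=\int_{\gamma_\delta}\big(|g'|+|gk'|\big)W_\delta\,|du|,\qquad W_\delta(u):=\min\Big\{\frac\delta{|u-ia|},\frac{\Im u}\delta\Big\}.
\]

\begin{thm}\label{thm_Variation}
Let $g,k$ satisfy \eqref{Eq_Standing} and extend to $\Delta$, with $|k|\leq K$ on $\R\cup\Delta$. Then
\begin{equation}\label{Eq_Variation}
\big\|F_\delta-g(v_\delta)e^{ik(v_\delta)\,\cdot}\big\|_{K+1}\leq C\big(V(\delta)+\delta+\delta|g(v_\delta)|\big),\qquad0<\delta\leq\delta_0.
\end{equation}
In particular, if the limits \eqref{Eq_Limits} exist and $V(\delta)\to0$, then $F_\delta(z)\to ce^{i\kappa z}$ in $\A$.
\end{thm}

\begin{proof}
Put $f:=f_z-f_z(v_\delta)$. By Lemma~\ref{lem_Reduction} and Lemma~\ref{lem_Hyperbola}~(i),
\[
\Big|F_\delta(z)-f_z(v_\delta)-\frac1{\delta\sqrt{2\pi}}\int_{\gamma_\delta}fe^{-w/\delta^2}du\Big|\leq C\delta\big(1+|g(v_\delta)|\big)e^{K|z|}.
\]
On each half of $\gamma_\delta$ we integrate by parts, using the function $E_\delta$ of Lemma~\ref{lem_Hyperbola}~(ii). There is no boundary term at the vertex because $f(v_\delta)=0$. There is none at the endpoints, where $f$ is bounded and $E_\delta$ vanishes. Hence
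\[
\Big|\frac1\delta\int_{\gamma_\delta}fe^{-w/\delta^2}du\Big|\leq\int_{\gamma_\delta}|f'E_\delta||du|\leq CV(\delta)e^{(K+1)|z|},
\]
since $f'=(g'+izgk')e^{ikz}$. This proves \eqref{Eq_Variation}, and the last assertion follows from \eqref{Eq_D}.
\end{proof}

Part (i) of the next corollary contains the case $b>a$ of \cite[Theorem 2.1]{BCSS23}, and part (ii) contains the case $b=a$.

\begin{cor}\label{cor_Sufficient}
Let $g,k$ satisfy \eqref{Eq_Standing} and \eqref{Eq_Nontrivial} and extend to $\Delta$.
\begin{enumerate}
\item[(i)] Suppose that $g,k$ are bounded and holomorphic in the open triangle with corners $ia,\pm b$ for some $b>a$. Then $F_\delta$ converges in $\A$ if and only if the limits \eqref{Eq_Limits} exist.
\item[(ii)] Suppose that $|g(u)-g(v)|+|k(u)-k(v)|=o(|u-v|^{1/2})$ as $|u-v|\to0$, uniformly on $\overline\Delta$. Then $F_\delta(z)\to g(ia)e^{ik(ia)z}$ in $\A$. If $g,k$ are H\"older continuous on $\overline\Delta$ with exponent $\alpha\in(\frac12,1)$, then the error in the norm $\|\cdot\|_{K+1}$ is $O(\delta^{2\alpha-1})$.
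\end{enumerate}
\end{cor}

\begin{proof}
(i) The limits are necessary by Theorem~\ref{thm_Means}, so assume that they exist. There is $\theta>0$ such that every $u\in\Delta$ has distance at least $\min\{\Im u,\theta|u-ia|\}$ from the boundary of the larger triangle. Where $\Im u$ is the smaller number, the Cauchy estimates give $|g'|+|gk'|\leq C/\Im u$. By Lemma~\ref{lem_Hyperbola}~(iii) this part of $\gamma_\delta$ contributes $O(\delta\log\frac1\delta)$ to $V(\delta)$. The other part contributes at most
\[
\sqrt2\int\frac{\delta\,(|g'|+|gk'|)(u_\delta(t))}{\sqrt{1+2t^2}}dt,
\]
and there the integrand is bounded by $C(1+2t^2)^{-1}$. It tends to zero pointwise, because \eqref{Eq_Vitali} may be differentiated in $\xi$. If $c=0$, we use here that $g(u_\delta(t))\to0$ while $\delta k'(u_\delta(t))$ stays bounded. Thus $V(\delta)\to0$.

\medskip

(ii) Let $\alpha\in[\frac12,1)$, and let $\eta(\delta)$ be the supremum of $(|g(u)-g(v)|+|k(u)-k(v)|)/|u-v|^\alpha$ over $0<|u-v|\leq\delta$. The distance of $u=x+iy\in\gamma_\delta$ from the boundary of $\Sigma$ is
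\begin{equation}\label{Eq_Distance}
\frac{a-y-|x|}{\sqrt2}=\frac{\delta^2}{\sqrt2\,(a-y+|x|)}\geq\frac{\delta^2}{2|u-ia|}=:d(u),
\end{equation}
and $d(u)\leq\delta/2$. The Cauchy estimates on the disc of radius $\min\{\Im u,d(u)\}$ give
\[
|g'(u)|+|g(u)k'(u)|\leq\frac C{\Im u}+C\eta(\delta)d(u)^{\alpha-1}.
\]
With $W_\delta(u)\leq\delta/|u-ia|$ and Lemma~\ref{lem_Hyperbola}~(iii) we obtain
\[
V(\delta)\leq C\delta\log\frac1\delta+C\eta(\delta)\delta^{2\alpha-1}\int_{\gamma_\delta}\frac{|du|}{|u-ia|^\alpha}\leq C\delta\log\frac1\delta+C\eta(\delta)\delta^{2\alpha-1}.
\]
For the first assertion take $\alpha=\frac12$, so that $\eta(\delta)\to0$. For the second, $\eta$ is bounded, and by \eqref{Eq_D} replacing $v_\delta$ by $ia$ in \eqref{Eq_Variation} costs only $O(\delta^\alpha)$.
\end{proof}

We now show that Corollary~\ref{cor_Sufficient}~(ii) is optimal. A \emph{modulus} is a continuous, concave and increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Let $H^\omega$ be the Banach space of functions on $\overline\Delta$ that are holomorphic in $\Delta$ and satisfy $|f(u)-f(v)|\leq C\omega(|u-v|)$.

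\begin{thm}\label{thm_Sharp}
Let $\omega$ be a modulus. The functions $F_\delta$ converge in $\A$ for all $g,k$ that satisfy \eqref{Eq_Standing} and have extensions in $H^\omega$ if and only if
\begin{equation}\label{Eq_Little}
\omega(t)=o(\sqrt t),\qquad t\to0^+.
\end{equation}
If \eqref{Eq_Little} fails, there is a counterexample with $g\equiv1$, $k(\R)\subseteq[-1,1]$ and $k(ia)>1$. Within the same class of examples, the rate $O(\delta^{2\alpha-1})$ in Corollary~\ref{cor_Sufficient} cannot be improved to $o(\delta^{2\alpha-1})$.
\end{thm}

\begin{proof}
Sufficiency is Corollary~\ref{cor_Sufficient}~(ii). Suppose now that $\omega(t)/t\to\infty$ as $t\to0^+$, and let $g\equiv1$. We claim that every positive null sequence has a subsequence $(\delta_j)$ for which there is $k\in H^\omega$ with $k(\R)\subseteq[-1,1]$, $k(ia)>1$ and
\begin{equation}\label{Eq_Lower}
-iF'_{\delta_j}(0)-k(ia)=\Big(\frac{2a}{\sqrt{2\pi}}+o(1)\Big)\frac{\omega(\delta_j^2)}{\delta_j},\qquad j\to\infty.
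\end{equation}
This proves the theorem. Indeed, if \eqref{Eq_Little} fails, then $\omega(t)/t\to\infty$ by concavity, and we can start from a sequence along which $\omega(\delta^2)/\delta$ is bounded away from zero. By Theorem~\ref{thm_Means} the only possible limit of $F_\delta$ is $e^{ik(ia)z}$, and \eqref{Eq_Lower} excludes it. The assertion on the rate follows from \eqref{Eq_Lower} with $\omega(t)=t^\alpha$ and from \eqref{Eq_Moments}.

\medskip

To prove the claim, put $\varepsilon_j:=\omega(\delta_j^2)$ and
\[
p_0(u):=\frac34-\frac{3u^2}{2a^2},\qquad q_j(u):=e^{\frac{(u-ia)^2}{2\delta_j^2}}+e^{\frac{(u+ia)^2}{2\delta_j^2}},\qquad p_j:=p_0+\sum_{n=1}^j\varepsilon_nq_n.
\]
The functions $q_j$ are real on $\R$ and positive at $ia$. Since $\Re(u\pm ia)^2\leq0$ on $\overline\Delta$, they satisfy $|q_j|\leq2$ and $|q_j'|\leq C\delta_j^{-2}$ there. For each fixed entire function $p$ we have $T_\delta p=p(ia)+O(\delta)$, by Theorem~\ref{thm_Height}~(i) for the amplitude $p\,1_{[-2a,2a]}$ and Lemma~\ref{lem_Reduction}. As $\omega(\delta^2)/\delta^2\to\infty$, we can choose the $\delta_j$ successively so small that $\varepsilon_1\leq\frac1{16}$ and
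\begin{equation}\label{Eq_Choice}
|T_{\delta_j}p_{j-1}-p_{j-1}(ia)|\leq\frac{\varepsilon_j}{j\delta_j},\qquad\varepsilon_{j+1}\leq\frac{\varepsilon_j}{2j}e^{-\frac{a^2}{2\delta_j^2}},\qquad\frac{\varepsilon_{j+1}}{\delta_{j+1}^2}\geq\frac{2\varepsilon_j}{\delta_j^2}.
\end{equation}
Let $k:=\lim_jp_j$ on $\overline\Delta$ and $k:=0$ on $\R\setminus[-a,a]$. Then $|k-p_0|\leq\frac14$ on $\overline\Delta$, so that $k(\R)\subseteq[-1,1]$, while $k(ia)\geq\frac94$.

For $u,v\in\overline\Delta$ and $t=|u-v|$, the last two conditions in \eqref{Eq_Choice} give
\[
|k(u)-k(v)|\leq Ct+Ct\sum_{\delta_j^2>t}\frac{\varepsilon_j}{\delta_j^2}+4\sum_{\delta_j^2\leq t}\varepsilon_j\leq C\omega(t).
\]
Here each sum is at most twice its largest term, and $\omega(s)/s$ is nonincreasing. Hence $k\in H^\omega$.

Finally, $-iF_\delta'(0)=T_\delta k$. For $\delta=\delta_j$ the first summand of $q_j$ cancels the Gaussian exactly, and so
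\[
T_{\delta_j}q_j=\frac1{\delta_j\sqrt{2\pi}}\int_{-a}^a\Big(1+e^{2iau/\delta_j^2}\Big)du=\frac{2a+O(\delta_j^2)}{\delta_j\sqrt{2\pi}}.
\]
The other terms are $o(\varepsilon_j/\delta_j)$. For $T_{\delta_j}p_{j-1}-p_{j-1}(ia)$ this is the first condition in \eqref{Eq_Choice}. The second condition gives $|T_{\delta_j}(k-p_j)|\leq C\delta_j^{-1}e^{a^2/(2\delta_j^2)}\varepsilon_{j+1}\leq C\varepsilon_j/(j\delta_j)$ and $|k(ia)-p_{j-1}(ia)|\leq4\varepsilon_j$. This proves \eqref{Eq_Lower}.
\end{proof}

\begin{exa}
Theorem~\ref{thm_Variation} also admits unbounded amplitudes. Let $k(u)=\cos u$ and $\alpha>0$, and let $u_0=(1+i)a/2$ be the midpoint of the right side of $\Delta$. Put $g(u)=(u_0-u)^{-\alpha}$ on $[-a,a]$ and $g=0$ on the rest of $\R$. By \eqref{Eq_Distance} the distance from $u_0$ to $\gamma_\delta$ is at least $\delta^2/C$, which gives $V(\delta)=O(\delta^{1-2\alpha})$. So $F_\delta$ converges for $\alpha<\frac12$. For $\alpha>\frac12$ it diverges, because the necessary condition $|g|\leq C\rho^{1/2}$ of Theorem~\ref{thm_Means} fails. In particular, the exponent $\frac12$ in that condition is optimal.
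\end{exa}

\begin{rem}\label{rem_Wiener}
For an individual pair $g,k$, no modulus of continuity is necessary. If $f$ is continuous on $\overline\Delta$ and holomorphic in $\Delta$, Cauchy's theorem gives
\[
T_\delta f=\sum_\pm\frac{1\mp i}{\sqrt{2\pi}}\int_0^{a/\delta}f_\pm(\delta t)e^{\pm it^2}dt,\qquad f_\pm(s):=f\big(ia+(\pm1-i)s\big),\quad s\in[0,a].
\]
Let $\mathcal W$ be the Banach algebra of those $f$ for which $f_+$ and $f_-$ are restrictions of Fourier transforms of complex measures, as in the theory of Fresnel integrals \cite{AH76}. Completing the square shows that $\int_0^{a/\delta}e^{i\xi\delta t\pm it^2}dt$ is bounded uniformly in $\delta$ and $\xi\in\R$, and that it tends to $\frac{\sqrt\pi}2e^{\pm i\pi/4}$ for each $\xi$. Hence $|T_\delta f|\leq C\|f\|_{\mathcal W}$ and $T_\delta f\to f(ia)$ for $f\in\mathcal W$. Applying this to $gk^l$ and using \eqref{Eq_Moments}, we see that $F_\delta$ converges in $\A$ whenever $g,k\in\mathcal W$. Now consider
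\[
h_n(u):=e^{2\pi n((1-i)u/a-1)}+e^{2\pi n((1+i)u/a-1)},\qquad n\in\N.
\]
These functions are real on $\R$ and at $ia$. They are bounded in $\mathcal W$, since
\[
(h_n)_+(s)=e^{-4\pi ins/a}+e^{-4\pi n|a-s|/a}\qquad\text{and}\qquad(h_n)_-(s)=e^{-4\pi n|s|/a}+e^{-4\pi n}e^{-4\pi ins/a},
\]
but they are unbounded in every $H^\omega$. Given $\omega$, the closed graph theorem provides real numbers $\varepsilon_n$ with $\sum|\varepsilon_n|\leq\frac18$ such that $k:=p_0+\sum\varepsilon_nh_n\notin H^\omega$. With $k=0$ on $\R\setminus[-a,a]$ and $g\equiv1$, the functions $F_\delta$ are nevertheless superoscillating.
\end{rem}

\section{Superoscillations in quadratic mean}\label{sec_Quadratic}

The divergence in Theorem~\ref{thm_Sharp} was produced along a sparse set of widths $\delta$. In this last section we show that for continuous $g$ and $k$ the exceptional set is always sparse. This follows from a second exact criterion.

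\begin{thm}\label{thm_Quadratic}
Let $g,k$ satisfy \eqref{Eq_Standing} and \eqref{Eq_Nontrivial}, and let $c,\kappa\in\C$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] For some $B\geq0$ one has
\[
\int_\varepsilon^1\big\|F_\delta-ce^{i\kappa\,\cdot}\big\|_B^2\,\frac{d\delta}\delta=o\Big(\log\frac1\varepsilon\Big),\qquad\varepsilon\to0^+.
\]
\item[(ii)] The functions $g,k$ extend to $\Delta$, $k$ is bounded there, and
\[
\int_{\gamma_\varepsilon}\big(|g-c|+|c||k-\kappa|\big)^2\frac{|du|}{|u-ia|}=o\Big(\log\frac1\varepsilon\Big),\qquad\varepsilon\to0^+.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $h_l:=gk^l-c\kappa^l$ and $S_\delta(z):=\sum_l(T_\delta h_l)(iz)^l/l!$. We may take $B>\max\{K_0,|\kappa|\}$. By Lemma~\ref{lem_Reduction} we can then replace $F_\delta-ce^{i\kappa\,\cdot}$ by $S_\delta$ in (i). The substitution $\lambda=\delta^{-2}$ gives
\begin{equation}\label{Eq_Substitution}
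\int_\varepsilon^1|T_\delta h_l|^2\frac{d\delta}\delta=\frac1{4\pi}\int_1^{\varepsilon^{-2}}|L_{h_l}(\lambda)|^2d\lambda.
\end{equation}
The arc $\gamma_\varepsilon$ can be parametrized by $\tau=\Im w$. Then $w=-\varepsilon^2/2+i\tau$ and $(u-ia)du=i\,d\tau$.

\medskip

Assume (ii). By Lemma~\ref{lem_Hyperbola}~(i), for $\lambda\leq\varepsilon^{-2}$,
\[
L_{h_l}(\lambda)=ie^{\lambda\varepsilon^2/2}\int_{\gamma_\varepsilon}\frac{h_l(u)}{u-ia}e^{-i\lambda\tau}d\tau+O\big(\varepsilon^2\|h_l\|_\infty\big).
\]
Plancherel's theorem yields
\begin{equation}\label{Eq_Plancherel}
\int_1^{\varepsilon^{-2}}|L_{h_l}(\lambda)|^2d\lambda\leq C\int_{\gamma_\varepsilon}|h_l|^2\frac{|du|}{|u-ia|}+C\|h_l\|_\infty^2.
\end{equation}
Since $k$ is bounded, there is $R>0$ with $|h_l|\leq R^l(|g-c|+|c||k-\kappa|)$ on $\Delta\cup(-a,a)$. For $B\geq2R$ we have $\|S_\delta\|_B^2\leq\sum_l|T_\delta h_l|^2(2R)^{-2l}$ by \eqref{Eq_Moments}. Summing \eqref{Eq_Substitution} and \eqref{Eq_Plancherel} over $l$ with these weights gives (i).

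\medskip

Assume (i) and put $R:=eB$. By \eqref{Eq_Moments} and \eqref{Eq_Substitution} there is a nondecreasing function $\eta$, with $\eta(t)=o(\log t)$ as $t\to\infty$, such that $\int_0^t|L_{h_l}|^2d\lambda\leq R^{2l}\eta(t)$ for all $l$ and $t>0$. Hence
\begin{equation}\label{Eq_Abel}
\int_0^\infty|L_{h_l}(\lambda)|^2e^{-\sigma\lambda}d\lambda\leq R^{2l}\int_0^\infty\eta(t/\sigma)e^{-t}dt.
\end{equation}
The last integral is finite for every $\sigma>0$, and it is $o(\log\frac1\sigma)$ as $\sigma\to0^+$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem_Inversion} applies to $h_l$ and gives $\sup_l|h_l(v)|R^{-l}<\infty$ for each $v\in\Delta$. By Lemma~\ref{lem_Powers}, $g$ and $k$ extend to $\Delta$ and $|k|\leq R$. Plancherel's theorem and \eqref{Eq_Abel} show that for fixed $l$
\[
\int_{\gamma_\varepsilon}|\Phi_{h_l}|^2\frac{|du|}{|u-ia|}\leq\frac1{2\pi}\int_0^\infty|L_{h_l}(\lambda)|^2e^{-\varepsilon^2\lambda}d\lambda=o\Big(\log\frac1\varepsilon\Big).
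\]
The remaining term in \eqref{Eq_Inversion} satisfies
\[
|\mathcal C_{h_l}(u)-\mathcal C_{h_l}(2ia-u)|\leq C\|h_l\|_\infty|u-ia|\log\frac{2a}{\Im u},\qquad u\in\Delta,
\]
so its contribution to the integral is bounded uniformly in $\varepsilon$ by Lemma~\ref{lem_Hyperbola}~(ii). Thus $\int_{\gamma_\varepsilon}|h_l|^2|u-ia|^{-1}|du|=o(\log\frac1\varepsilon)$ for $l=0,1$. Since $g-c=h_0$ and $c(k-\kappa)=h_1-kh_0$, we obtain (ii).
\end{proof}

\begin{cor}
Let $g,k$ satisfy \eqref{Eq_Standing} and have bounded extensions to $\Delta$ that are continuous at the corner $ia$. Then there is a measurable set $M\subseteq(0,1)$ with
\[
\lim_{\varepsilon\to0^+}\frac1{\log\frac1\varepsilon}\int_{M\cap(\varepsilon,1)}\frac{d\delta}\delta=1,
\]
such that $F_\delta(z)\to g(ia)e^{ik(ia)z}$ in $\A$ as $\delta\to0^+$ in $M$. If in addition $g(ia)=1$, $k(\R)\subseteq[-k_0,k_0]$ and $k(ia)\in\R\setminus[-k_0,k_0]$, then $(F_{\delta_n})_n$ is superoscillating for every null sequence $(\delta_n)_n$ in $M$.
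\end{cor}

\begin{proof}
We may assume \eqref{Eq_Nontrivial}. By Lemma~\ref{lem_Hyperbola}~(iii) we have $\int_{\gamma_\varepsilon}|u-ia|^{-1}|du|\leq C\log\frac1\varepsilon$, and the part of this integral outside any fixed neighbourhood of $ia$ is bounded. So continuity at $ia$ gives condition (ii) of Theorem~\ref{thm_Quadratic} with $c=g(ia)$ and $\kappa=k(ia)$. By the Koopman--von Neumann lemma, a nonnegative function whose arithmetic means tend to zero tends to zero along a set of density one. We apply this in the variable $\log\frac1\delta$. The measures in Definition~\ref{defi_SO} are the images under $k$ of the Gaussian measures with density factor $g$ in \eqref{Eq_F}.
\end{proof}

\appendix

\section{}

Here we prove the two auxiliary lemmas used above. The first reduces $F_\delta$ and its means to integrals over $[-a,a]$. The second collects estimates along the hyperbola $\gamma_\delta$.

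\begin{lem}\label{lem_Reduction}
Let $g,k$ satisfy \eqref{Eq_Standing} and let $m\geq1$. For $0<\delta\leq1$ and $z\in\C$ one has
\[
|F_\delta(z)-T_\delta f_z|\leq C\delta e^{K_0|z|}\qquad\text{and}\qquad|F^{[m]}_\delta(z)-T^m_\delta f_z|\leq C\delta\log\Big(\frac2\delta\Big)e^{K_0|z|}.
\]
In particular, $T_\delta1=1+O(\delta)$ and $T_\delta^m1\to1$ as $\delta\to0^+$.
\end{lem}

\begin{proof}
The first inequality follows from
\begin{equation}\label{Eq_Tail}
\frac1\delta\int_{|u|>a}e^{B_0|u|}e^{-\frac{u^2-a^2}{2\delta^2}}du\leq\frac2\delta\int_0^\infty e^{B_0(a+t)-\frac{t^2}2}e^{-\frac{at}{\delta^2}}dt\leq C\delta.
\end{equation}
We apply it with $\delta/s$ in place of $\delta$ for $s\in[\delta,1]$. For $s<\delta$ we use $|T_{\delta/s}f_z|\leq Ce^{K_0|z|}$. Up to the stated error, $F_\delta^{[m]}(z)$ therefore equals
\[
c_m\int_0^1(1-s^2)^{m-1}T_{\delta/s}f_z\,ds=\frac{c_m}{2\delta\sqrt{2\pi}}\int_{-a}^af_z(u)\int_0^1(1-t)^{m-1}e^{ty}dt\,du,\qquad y:=-\frac{w(u)}{\delta^2}.
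\]
By Taylor's formula and $|y|\geq a^2/(2\delta^2)$, the inner integral is
\[
\frac{(m-1)!}{y^m}\Big(e^y-\sum_{j=0}^{m-1}\frac{y^j}{j!}\Big)=\frac{(m-1)!}{y^m}e^y+O(\delta^2).
\]
Since $c_m(m-1)!=2\Gamma(m+\frac12)/\sqrt\pi$, the first term gives exactly $T^m_\delta f_z$. The second contributes at most $C\delta e^{K_0|z|}$. For the last assertion take $g\equiv1$ and $k\equiv0$, so that $F_\delta\equiv1$.
\end{proof}

For $0<\delta\leq\delta_0=\frac12\min\{a,1\}$ the arc $\gamma_\delta$ is parametrized by
\[
u_\delta(t)=ia+\delta\big(t-i\sqrt{1+t^2}\big),\qquad|t|\leq t_\delta:=\sqrt{a^2/\delta^2-1}.
\]
Its endpoints are $\pm\sqrt{a^2-\delta^2}$, and at $u=u_\delta(t)$ one has
\begin{equation}\label{Eq_Hyperbola}
\Re w(u)=-\frac{\delta^2}2,\qquad|u-ia|^2=\delta^2(1+2t^2),\qquad\rho(u)=1+2t^2,\qquad|u_\delta'(t)|\leq\sqrt2\,\delta.
\end{equation}

\begin{lem}\label{lem_Hyperbola}
Let $0<\delta\leq\delta_0$.
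\begin{enumerate}
\item[(i)] If $f\in L^\infty(-a,a)$ extends to $\Delta$, then
\[
\Big|L_f(\lambda)-\int_{\gamma_\delta}fe^{-\lambda w}du\Big|\leq C\delta^2\|f\|_\infty,\qquad0<\lambda\leq\delta^{-2}.
\]
\item[(ii)] For $u$ on either half of $\gamma_\delta$, let $\gamma(u)$ be the subarc from $u$ to the real endpoint of that half. Its length $\ell(u)$ and the function $E_\delta(u):=\delta^{-1}\int_{\gamma(u)}e^{-w(v)/\delta^2}dv$ satisfy
\[
\ell(u)\leq C\Im u\qquad\text{and}\qquad|E_\delta(u)|\leq CW_\delta(u).
\]
\item[(iii)] For $0\leq\alpha<1$ one has
\[
\int_{\gamma_\delta}\frac{|du|}{|u-ia|^\alpha}\leq C_\alpha,\qquad\int_{\gamma_\delta}\frac{|du|}{|u-ia|}\leq C\log\frac1\delta,\qquad\int_{\gamma_\delta}\frac{W_\delta(u)}{\Im u}|du|\leq C\delta\log\frac1\delta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Cauchy's theorem the difference is the integral over $\sqrt{a^2-\delta^2}\leq|u|\leq a$. This set has measure at most $2\delta^2/a$, and on it $|e^{-\lambda w}|\leq e^{1/2}$.

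\medskip

(ii) By symmetry let $u=u_\delta(t)$ with $t\geq0$. Then $\ell(u)\leq\sqrt2\,\delta(t_\delta-t)$. Since $t_\delta\geq\sqrt3$,
\[
\Im u=\frac{\delta(t_\delta-t)(t_\delta+t)}{\sqrt{1+t_\delta^2}+\sqrt{1+t^2}}\geq\frac{\sqrt3}4\,\delta(t_\delta-t).
\]
Thus $\ell(u)\leq C\Im u$. As $|e^{-w/\delta^2}|=e^{1/2}$ on $\gamma_\delta$, it follows that $|E_\delta(u)|\leq C\Im u/\delta$. For the other bound we integrate the identity
\[
e^{-w(v)/\delta^2}=-\delta^2\frac d{dv}\frac{e^{-w(v)/\delta^2}}{v-ia}-\delta^2\frac{e^{-w(v)/\delta^2}}{(v-ia)^2}
\]
over $\gamma(u)$. Since $|v-ia|$ increases along this arc, \eqref{Eq_Hyperbola} gives
\[
|E_\delta(u)|\leq\frac{C\delta}{|u-ia|}+C\int_t^\infty\frac{ds}{1+2s^2}\leq\frac{C\delta}{|u-ia|}.
\]

\medskip

(iii) The first two estimates follow from \eqref{Eq_Hyperbola} and $t_\delta\leq a/\delta$. In the third, the part where $\Im u\geq a/2$ is covered by the second estimate and $W_\delta(u)\leq\delta/|u-ia|$. Where $\Im u<a/2$ we have $|u-ia|>a/2$, so by (ii) the integrand is at most $C\min\{\delta/\ell(u),1/\delta\}$. The length of $\gamma_\delta$ is bounded, and integration with respect to $\ell$ gives $C\delta\log\frac1\delta$.
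\end{proof}

\end{document}
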